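\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Opt}{\Pi^*_{W,\Gamma}}

\begin{document}

\title{A Short Proof That Feedback Does Not Improve the Second-Order Rate of Simple-Dispersion Channels Under an Almost-Sure Cost Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mahmood and Wagner proved that feedback leaves the second-order coding rate of a simple-dispersion discrete memoryless channel unchanged under an almost-sure cost constraint. We give a short, self-contained proof. A count of output types shows that, outside an event of vanishing probability, correct decoding forces the input type to be nearly optimal. A one-sided Lindeberg argument then bounds the probability of correct decoding. The code is never modified, and no martingale limit theorem or large-deviations bound is invoked. The proof also covers zero dispersion and unconstrained channels. We further give a direct proof of the companion result, that mean and variance cost constraints allow a strictly larger second-order rate, without assuming a unique optimal input distribution.
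\end{abstract}

\section{Introduction}

At a fixed error probability $\epsilon \in (0,1)$, the best rate of a length-$n$ code for a discrete memoryless channel (DMC) differs from capacity by $O(n^{-1/2})$. The coefficient of $n^{-1/2}$ is called the second-order coding rate (SOCR) \cite{strassen,hayashi,ppv10}. When each input letter $a$ carries a cost $c(a)$, the SOCR depends on how the average cost $c(X^n) := \frac1n \sum_{k=1}^n c(X_k)$ is limited. The almost-sure (a.s.) constraint is
\begin{align}
c(X^n) \le \Gamma \quad \text{with probability one}, \label{as}
\end{align}
and the mean and variance (m.v.) constraints of \cite{mwmv} are
\begin{align}
\E[c(X^n)] \le \Gamma, \qquad \Var(c(X^n)) \le \frac{V}{n}. \label{mv}
\end{align}
Write
\begin{itemize}
\item $r_{\text{a.s.}}(\epsilon,\Gamma)$ and $r_{\text{a.s.,fb}}(\epsilon,\Gamma)$ for the SOCR under (\ref{as}), without and with feedback;
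\item $r_{\text{m.v.}}(\epsilon,\Gamma,V)$ for the SOCR under (\ref{mv}), without feedback.
\end{itemize}
The two theorems of Mahmood and Wagner \cite{mw} state that, under hypotheses recalled in Section~\ref{results},
\begin{align}
r_{\text{m.v.}}(\epsilon,\Gamma,V) > r_{\text{a.s.}}(\epsilon,\Gamma) = r_{\text{a.s.,fb}}(\epsilon,\Gamma). \label{hierarchy}
\end{align}
Most of the work in \cite{mw} goes into the equality, and our main contribution is a simpler proof of it (Theorem~\ref{fbthm}). We also prove the inequality (Theorem~\ref{mvthm}), directly from a code construction.

The difficulty with feedback is that the type of the input depends on the channel noise. The accumulated conditional variance of the information density is therefore random, and it need not concentrate. Our proof rests on two observations. First, this variance does concentrate \emph{on the event of correct decoding}. Second, this is enough, because a converse needs only an upper bound on the probability of that event. In Lindeberg's replacement argument, a path that has used too much variance can simply be given the value zero.

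\subsection{Related Work}

Without feedback, the SOCR under (\ref{as}) is due to Hayashi \cite{hayashi}; see also \cite{kv}. The first second-order converses with feedback treated symmetric DMCs \cite[Theorem 15]{ppv11} and DMCs whose information variance is the same for every input letter \cite[Theorem 2]{aw}. The difficulty above does not arise for these channels. Fong and Tan \cite{ft} overcame it for parallel Gaussian channels by modifying the code so as to force its composition. Wagner, Shende and Altu\u{g} \cite[Theorem 3]{wsa} carried that method to unconstrained simple-dispersion DMCs, and \cite{mw} corrected their construction and extended it to (\ref{as}). The martingale analysis of \cite{wsa} has since been adapted to identification with feedback \cite{mdj}. Table~\ref{compare} compares the closest converses.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
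\hline
Paper & Channel & Cost constraint & Code modified & Main analytic tools \\
\hline
Fong and Tan \cite{ft} & Parallel Gaussian & a.s. & Yes & Curtiss' theorem, central limit theorem \\
Wagner et al. \cite{wsa} & DMC & none & Yes & Martingale Berry--Esseen, large deviations \\
Mahmood and Wagner \cite{mw} & DMC & a.s. & Yes & Martingale Berry--Esseen, Azuma's inequality \\
This paper & DMC & a.s. or none & No & Chebyshev's inequality, Taylor's theorem \\
\hline
\end{tabular}
\caption{Second-order converses with feedback.}
\label{compare}
\end{table}

The only earlier proof of the equality in (\ref{hierarchy}) that we know is the one in \cite{mw}. It builds one modified encoder for the nearly optimal input types and one for each remaining type. It then applies Bolthausen's martingale Berry--Esseen bound \cite{bolt} to the first and Azuma's inequality to the others. We work instead with a single event in the probability space of the original code.

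Our ingredients have precedents. The counting step is the threshold argument of the strong converse with feedback \cite[Section 4.8]{wolf}, applied with Shtarkov's maximum-likelihood weights \cite{sht}. These play the role of the mixtures over types in \cite{hayashi,wsa,mw}. Concentration of the conditional type under feedback is known; see, e.g., \cite{sw}. A pathwise compactness argument that locates a limiting variance also appears in a converse for quantum channels \cite[Section 5.7]{sf}. Lemma~\ref{lind} is a one-sided form of Lindeberg's method for martingales. Smoothing by the unspent variance is standard in that method \cite{bolt}, as is stopping when the variance reaches a given level \cite{ibr}, \cite[Appendix A.3]{bo}. Our contribution is to combine these ideas so that no modified code is needed.

\section{Preliminaries}

We largely keep the notation of \cite{mw}. The DMC $W$ has finite input and output alphabets $\A$ and $\B$. Output letters that no input can produce are deleted. Logarithms are natural, $\Phi$ is the standard normal distribution function, and $G$ is a standard normal variable independent of everything else. The type of a sequence $x^n$ is $P_{x^n}$. An input distribution $P$ induces the joint distribution $P \circ W$ and the output distribution $PW$. For any distribution $Q$ on $\B$,
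\begin{align}
D(W\|Q|P) := \sum_{a} P(a) D(W(\cdot|a)\|Q) = I(P,W) + D(PW\|Q). \label{golden}
\end{align}

Let $c : \A \to [0,c_{\max}]$ be the cost function and $c(P) := \sum_a P(a)c(a)$. Let $a_0$ be a cheapest letter and $\Gamma_0 := c(a_0)$. For $\Gamma > \Gamma_0$, set
\begin{align*}
C(\Gamma) := \max_{P :\, c(P) \le \Gamma} I(P,W),
\end{align*}
and let $\Opt$ be the set of maximizers. Let $\Gamma^*$ be the least cost level at which the unconstrained capacity is attained. We use the following standard optimality condition.

\begin{lemma}[{cf. \cite{ck,kv}}] \label{kkt}
The distribution $Q^* := P^*W$ is the same for all $P^* \in \Opt$ and has full support. Moreover, $D(W\|Q^*|P) \le C(\Gamma)$ whenever $c(P) \le \Gamma$.
\end{lemma}

\textit{Proof:} See Appendix~\ref{kktproof}.

Define
\begin{align*}
i(a,b) := \log \frac{W(b|a)}{Q^*(b)}, \qquad
\nu_a := \Var_{Y \sim W(\cdot|a)}\big(i(a,Y)\big), \qquad
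\nu(P) := \sum_a P(a)\nu_a .
\end{align*}

\begin{definition}[\cite{wsa,mw}]
The channel $W$ is \emph{simple-dispersion} at cost $\Gamma$ if $\nu(\cdot)$ is constant on $\Opt$. The constant is denoted by $V(\Gamma)$.
\end{definition}

\begin{definition}
A \emph{feedback code} with blocklength $n$ and $N$ messages consists of maps $f_1,\ldots,f_n$ and $g$. The message $M$ is uniform on $\{1,\ldots,N\}$, the $k$th input is $X_k = f_k(M,Y^{k-1})$, and $Y_k$ has law $W(\cdot|X_k)$ given $(M,Y^{k-1})$. The error probability is $\Prob(g(Y^n) \ne M)$. In a \emph{non-feedback} code, $f_k$ ignores $Y^{k-1}$. In a \emph{random} code, the maps are drawn at random, independently of the message and the channel noise.
\end{definition}

Let $M^*(n,\epsilon,\Gamma)$ be the largest $N$ for which some random non-feedback code satisfies (\ref{as}) and has error probability at most $\epsilon$. Let $M^*_{\text{fb}}(n,\epsilon,\Gamma)$ be its analogue with feedback, and $M^*(n,\epsilon,\Gamma,V)$ its analogue under (\ref{mv}). Each rate in (\ref{hierarchy}) is defined as
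\begin{align*}
\liminf_{n\to\infty} \frac{\log M^* - nC(\Gamma)}{\sqrt n}
\end{align*}
for the corresponding code size $M^*$.

\subsection{Constant-composition codes}

Given $P$, round $P(a)$ down to a multiple of $1/n$ for each $a \ne a_0$, and put the remaining mass on $a_0$. The resulting $n$-type $[P]_n$ satisfies
\begin{align}
\|[P]_n - P\|_1 \le \frac{2|\A|}{n}, \qquad c(P) - \frac{|\A|c_{\max}}{n} \le c([P]_n) \le c(P). \label{round}
\end{align}
All our achievability statements come from the usual random coding bound.

\begin{lemma}[{cf. \cite{hayashi,kv}}] \label{cc}
Let $W$ be simple-dispersion at cost $\Gamma$, and let $\epsilon \in (0,1)$ and $\theta \in \mathbb{R}$. Suppose that $P_n \to P^* \in \Opt$ and that $I(P_n,W) \ge C(\Gamma) + \theta/\sqrt n$ for large $n$. If $r < \theta + \sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon)$, then for all large $n$ there is a non-feedback code with $\lceil \exp(nC(\Gamma) + r\sqrt n) \rceil$ messages and error probability at most $\epsilon$ whose codewords all have type $[P_n]_n$.
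\end{lemma}

\textit{Proof:} See Appendix~\ref{ccproof}.

\section{Main Results} \label{results}

The theorems are numbered as in \cite{mw}.

\subsection{Non-feedback codes}

\begin{theorem} \label{mvthm}
Let $\Gamma \in (\Gamma_0,\Gamma^*)$ and let $W$ be simple-dispersion at cost $\Gamma$. There is a $\kappa > 0$ such that for all $V > 0$ and $0 < p < \epsilon < 1$,
\begin{align}
r_{\text{m.v.}}(\epsilon,\Gamma,V) \ge \sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon - p) + \kappa\sqrt{pV/2}. \label{mvbound}
\end{align}
Moreover, $r_{\text{m.v.}}(\epsilon,\Gamma,V) > r_{\text{a.s.}}(\epsilon,\Gamma)$ for all $V > 0$ and $\epsilon \in (0,1)$.
\end{theorem}

\textit{Proof:} See Section~\ref{mvproof}.

The strict inequality is \cite[Theorem 1]{mw}, where it is assumed that $|\Opt| = 1$ (which implies simple dispersion) and $V(\Gamma) > 0$. The idea of mixing cost levels is from \cite{mwmv}, and the trade of a loss of order $p$ for a gain of order $\sqrt p$ is from \cite{mw}. We only apply them directly to a code. This avoids the exact formula for $r_{\text{m.v.}}$ in \cite{mwmv}, on which the proof in \cite{mw} depends.

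\subsection{Feedback codes}

\begin{theorem} \label{fbthm}
Let $\epsilon \in (0,1)$ and $\Gamma > \Gamma_0$, and let $W$ be simple-dispersion at cost $\Gamma$. Then both $\log M^*_{\text{fb}}(n,\epsilon,\Gamma)$ and $\log M^*(n,\epsilon,\Gamma)$ are of the form
\begin{align*}
nC(\Gamma) + \sqrt{nV(\Gamma)}\,\Phi^{-1}(\epsilon) + o(\sqrt n).
\end{align*}
In particular, $r_{\text{a.s.,fb}}(\epsilon,\Gamma) = r_{\text{a.s.}}(\epsilon,\Gamma) = \sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon)$.
\end{theorem}

\textit{Proof:} See Section~\ref{fbproof}, which is independent of Section~\ref{mvproof}.

With the additional hypotheses $\Gamma < \Gamma^*$ and $V(\Gamma) > 0$, this is \cite[Theorem 2]{mw}. As there, the optimal input distribution need not be unique. Taking $\Gamma > c_{\max}$ removes the constraint and recovers \cite[Theorem 3]{wsa}.

\section{Proof of Theorem \ref{mvthm}} \label{mvproof}

Fix $P^* \in \Opt$ and let $\bar P$ attain the unconstrained capacity. Since $\Gamma < \Gamma^*$, the gap $\Delta := I(\bar P,W) - C(\Gamma)$ is positive. By concavity,
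\begin{align*}
I\big((1-\lambda)P^* + \lambda \bar P, W\big) \ge C(\Gamma) + \lambda\Delta, \qquad 0 < \lambda \le 1.
\end{align*}
All these mixtures therefore cost more than $\Gamma$, so $c(\bar P) > \Gamma = c(P^*)$. Put $\kappa := \Delta/(c(\bar P) - \Gamma)$ and $s := \sqrt{pV/2}$. For large $n$, let $P_n$ be the mixture of cost $\Gamma + s/\sqrt n$. Then $P_n \to P^*$ and $I(P_n,W) \ge C(\Gamma) + \kappa s/\sqrt n$. Since $\Gamma > \Gamma_0$, for large $n$ there is also a distribution $P_n'$ of cost $\Gamma - s/(p\sqrt n)$.

Let $r$ be smaller than the right side of (\ref{mvbound}). Lemma~\ref{cc} gives codes with $\lceil \exp(nC(\Gamma) + r\sqrt n) \rceil$ codewords of type $[P_n]_n$ and error probability at most $\epsilon - p$. With probability $p$, independently of the message, let the encoder send a fixed word of type $[P_n']_n$ in place of the codeword. The error probability is now at most $\epsilon$. By (\ref{round}), the variable $U := \sqrt n\,(c(X^n) - \Gamma)$ satisfies
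\begin{align*}
\E[U] \le (1-p)s - s < 0, \qquad
\lim_{n\to\infty}\E[U^2] = (1-p)s^2 + \frac{s^2}{p} < \frac{2s^2}{p} = V.
\end{align*}
Thus (\ref{mv}) holds for large $n$, which proves (\ref{mvbound}).

As $p \downarrow 0$, the right side of (\ref{mvbound}) is $\sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon) + \kappa\sqrt{pV/2} - O(p)$. For small $p$ this exceeds $\sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon)$, which equals $r_{\text{a.s.}}(\epsilon,\Gamma)$ by Theorem~\ref{fbthm}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{fbthm}} \label{fbproof}

Lemma~\ref{cc} with $P_n = P^*$ and $\theta = 0$, together with (\ref{round}), gives the lower bound on $M^*$. Since $M^* \le M^*_{\text{fb}}$, only the upper bound on $M^*_{\text{fb}}$ remains.

Suppose that it fails. Then there are $r > \sqrt{V(\Gamma)}\,\Phi^{-1}(\epsilon)$ and $\eta > 0$ such that, for infinitely many $n$, some feedback code satisfies (\ref{as}), has error probability at most $\epsilon$, and has
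\begin{align}
N \ge \exp\big(nC(\Gamma) + (r + 2\eta)\sqrt n\big) \label{toobig}
\end{align}
messages. Limits in $n$ are taken along these blocklengths. We may assume that the codes are deterministic: almost every realization of a random code satisfies (\ref{as}), and one of those has error probability at most $\epsilon$. Outcomes $(m,y^n)$ of probability zero are discarded throughout.

\subsection{An event of probability at least $1 - \epsilon - o(1)$}

Let $\mathcal J$ be the compact set of distributions on $\{(a,b) : W(b|a) > 0\}$. For $J \in \mathcal J$ with output marginal $J_{\B}$, define
\begin{align*}
L(J) := H(J_{\B}) + \sum_{a,b} J(a,b)\log W(b|a).
\end{align*}
The function $L$ is continuous on $\mathcal J$, and $L(P \circ W) = I(P,W)$. Let $J_n$ be the joint type of $(X^n,Y^n)$ and $T_n$ the type of $X^n$. Put $\ell_n := C(\Gamma) + (r+\eta)/\sqrt n$ and
\begin{align*}
\mathcal E_n := \big\{ L(J_n) \ge \ell_n \big\} \cap \big\{ \|J_n - T_n \circ W\|_2 \le n^{-1/4} \big\}.
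\end{align*}

An outcome $(m,y^n)$ determines $x^n$, and its probability is
\begin{align*}
\frac1N \prod_{k=1}^n W(y_k|x_k) = \frac1N\, e^{nL(J_n)}\, e^{-nH(P_{y^n})}.
\end{align*}
For each $y^n$, only the message $m = g(y^n)$ is decoded correctly. Hence
\begin{align}
\Prob\big(g(Y^n) = M,\ L(J_n) < \ell_n\big)
\le \frac{e^{n\ell_n}}{N} \sum_{y^n} e^{-nH(P_{y^n})}
\stackrel{(a)}{\le} e^{-\eta\sqrt n}(n+1)^{|\B|}. \label{count}
\end{align}
For $(a)$, use (\ref{toobig}) and note that $e^{-nH(P_{y^n})}$ is the probability of $y^n$ under i.i.d.\ sampling from its own type. Each of the at most $(n+1)^{|\B|}$ type classes thus contributes at most one to the sum.

Next, $n(J_n - T_n \circ W)$ is the sum over $k$ of the vectors with entries
\begin{align*}
\mathbf 1(X_k = a)\big(\mathbf 1(Y_k = b) - W(b|a)\big).
\end{align*}
These are martingale differences for the filtration $\mathcal F_k := \sigma(M,Y^k)$, so they are orthogonal. The $k$th has mean squared norm $\E\big[1 - \sum_b W(b|X_k)^2\big] \le 1$. Therefore $\E\|J_n - T_n \circ W\|_2^2 \le 1/n$. Chebyshev's inequality and (\ref{count}) now give
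\begin{align}
\Prob(\mathcal E_n) \ge 1 - \epsilon - e^{-\eta\sqrt n}(n+1)^{|\B|} - n^{-1/2} = 1 - \epsilon - o(1). \label{lower}
\end{align}

\subsection{The information density on this event}

Let $Z_k := i(X_k,Y_k) - D(W(\cdot|X_k)\|Q^*)$. These are martingale differences for $(\mathcal F_k)$, bounded by a constant $K$ that does not depend on $n$. Their conditional variances are $\sigma_k^2 := \E[Z_k^2|\mathcal F_{k-1}] = \nu_{X_k}$. We have
\begin{align*}
nL(J_n) \stackrel{(a)}{\le} \sum_{k=1}^n i(X_k,Y_k)
= nD(W\|Q^*|T_n) + \sum_{k=1}^n Z_k
\stackrel{(b)}{\le} nC(\Gamma) + \sum_{k=1}^n Z_k.
\end{align*}
The two sides of $(a)$ differ by $nD(P_{Y^n}\|Q^*) \ge 0$, and $(b)$ is Lemma~\ref{kkt} with $c(T_n) \le \Gamma$. Consequently,
\begin{align}
\sum_{k=1}^n Z_k \ge (r+\eta)\sqrt n \quad \text{on } \mathcal E_n. \label{sum}
\end{align}

We claim also that, for every $\delta > 0$ and all large $n$,
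\begin{align}
\Big|\frac1n \sum_{k=1}^n \sigma_k^2 - V(\Gamma)\Big| = |\nu(T_n) - V(\Gamma)| \le \delta \quad \text{on } \mathcal E_n. \label{var}
\end{align}
If not, choose for infinitely many $n$ an outcome in $\mathcal E_n$ that violates (\ref{var}). Along a subsequence, the input types of these outcomes converge to some $P$ with $c(P) \le \Gamma$ and $|\nu(P) - V(\Gamma)| \ge \delta$. By the definition of $\mathcal E_n$, their joint types converge to $P \circ W$, and
\begin{align*}
I(P,W) = L(P \circ W) \ge \lim_{n\to\infty} \ell_n = C(\Gamma).
\end{align*}
So $P \in \Opt$, and simple dispersion gives $\nu(P) = V(\Gamma)$, a contradiction.

\subsection{A one-sided Gaussian bound}

The next lemma bounds the probability that (\ref{sum}) and (\ref{var}) hold together. It does not require the conditional variances to concentrate outside that event.

\begin{lemma} \label{lind}
Let $Z_1,\ldots,Z_n$ be martingale differences for a filtration $(\mathcal F_k)$, with $|Z_k| \le K$ and $\sigma_k^2 = \E[Z_k^2|\mathcal F_{k-1}]$. For all $r \in \mathbb R$, $v \ge 0$ and $\eta,\delta > 0$,
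\begin{align}
\Phi\Big(\frac{\eta}{\sqrt{3\delta}}\Big)\,
\Prob\Big(\sum_{k=1}^n Z_k \ge (r+\eta)\sqrt n,\ \Big|\frac1n\sum_{k=1}^n \sigma_k^2 - v\Big| \le \delta\Big)
\le \Phi\Big(\frac{-r}{\sqrt{v+2\delta}}\Big) + \frac{K^3}{\sqrt{n\delta^3}}. \label{lindbound}
\end{align}
\end{lemma}

\textit{Proof:} For $0 \le k \le n$, define
\begin{align*}
S_k := -r + \frac{1}{\sqrt n}\sum_{j=1}^k Z_j, \qquad
\tau_k := v + 2\delta - \frac1n\sum_{j=1}^k \sigma_j^2, \qquad
u(x,\tau) := \begin{cases} \Phi(x/\sqrt\tau) & \text{if } \tau \ge \delta, \\ 0 & \text{if } \tau < \delta. \end{cases}
\end{align*}
We show that for $1 \le k \le n$,
\begin{align}
\E[u(S_k,\tau_k)|\mathcal F_{k-1}] \le u(S_{k-1},\tau_{k-1}) + K^3(n\delta)^{-3/2}. \label{step}
\end{align}
Condition on $\mathcal F_{k-1}$, which fixes $S_{k-1}$, $\sigma_k$, $\tau_{k-1}$ and $\tau_k$. If $\tau_k < \delta$, the left side is zero and (\ref{step}) holds. If $\tau_k \ge \delta$, the third derivative of $u(\cdot,\tau_k)$ is bounded by $\delta^{-3/2}$, because $|\Phi'''| \le 1$. The variables $Z_k$ and $\sigma_k G$ have the same first two conditional moments. By Taylor's theorem at $S_{k-1}$, replacing $Z_k$ with $\sigma_k G$ therefore changes the left side by at most
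\begin{align*}
\tfrac16 (n\delta)^{-3/2}\big(K^3 + K^3\,\E|G|^3\big) \le K^3(n\delta)^{-3/2}.
\end{align*}
After the replacement, the left side is
\begin{align*}
\E\bigg[\Phi\bigg(\frac{S_{k-1} + \sigma_k G/\sqrt n}{\sqrt{\tau_k}}\bigg)\bigg|\mathcal F_{k-1}\bigg]
= \Phi\bigg(\frac{S_{k-1}}{\sqrt{\tau_k + \sigma_k^2/n}}\bigg) = u(S_{k-1},\tau_{k-1}),
\end{align*}
since the variances of independent Gaussians add. This proves (\ref{step}).

Taking expectations in (\ref{step}) and summing over $k$ shows that $\E[u(S_n,\tau_n)]$ is at most the right side of (\ref{lindbound}). On the event in (\ref{lindbound}) we have $S_n \ge \eta$ and $\delta \le \tau_n \le 3\delta$, so $u(S_n,\tau_n) \ge \Phi(\eta/\sqrt{3\delta})$. As $u \ge 0$ everywhere, the lemma follows. \hfill$\blacksquare$

\medskip
To finish the proof of Theorem~\ref{fbthm}, fix $\delta > 0$ and apply Lemma~\ref{lind} with $v = V(\Gamma)$. By (\ref{sum}) and (\ref{var}), the event in (\ref{lindbound}) contains $\mathcal E_n$ for large $n$. Letting $n \to \infty$ and using (\ref{lower}), we obtain
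\begin{align*}
(1-\epsilon)\,\Phi\Big(\frac{\eta}{\sqrt{3\delta}}\Big) \le \Phi\bigg(\frac{-r}{\sqrt{V(\Gamma)+2\delta}}\bigg).
\end{align*}
Now let $\delta \downarrow 0$. The left side tends to $1-\epsilon$. If $V(\Gamma) > 0$, the right side tends to $1 - \Phi(r/\sqrt{V(\Gamma)})$, which is less than $1-\epsilon$ by the choice of $r$. If $V(\Gamma) = 0$, then $r > 0$ and the right side tends to zero. Both cases are contradictory. \hfill$\blacksquare$

\appendices

\section{Proof of Lemma \ref{kkt}} \label{kktproof}

Fix $P^* \in \Opt$ and put $Q^* := P^*W$. Given $P$ with $c(P) \le \Gamma$ and $\lambda \in (0,1)$, let $P_\lambda := (1-\lambda)P^* + \lambda P$ and $Q_\lambda := P_\lambda W$. Then $c(P_\lambda) \le \Gamma$, and by (\ref{golden}),
\begin{align*}
C(\Gamma) \ge I(P_\lambda,W)
&= (1-\lambda)D(W\|Q_\lambda|P^*) + \lambda D(W\|Q_\lambda|P) \\
&\ge (1-\lambda)C(\Gamma) + \lambda D(W\|Q_\lambda|P).
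\end{align*}
Thus $D(W\|Q_\lambda|P) \le C(\Gamma)$. Letting $\lambda \downarrow 0$ and using lower semicontinuity of the divergence gives
\begin{align*}
I(P,W) + D(PW\|Q^*) = D(W\|Q^*|P) \le C(\Gamma).
\end{align*}
For $P \in \Opt$ this forces $PW = Q^*$. Since $\Gamma > \Gamma_0$, we may also take $P$ with full support. Then $PW$ has full support and $D(PW\|Q^*) < \infty$, so $Q^*$ has full support. \hfill$\blacksquare$

\section{Proof of Lemma \ref{cc}} \label{ccproof}

Put $t := [P_n]_n$ and $q := tW$, and write $t^n$, $q^n$ and $W^n$ for the $n$-fold products. Since $Q^*$ has full support, the function $I(P,W) = H(PW) - \sum_a P(a)H(W(\cdot|a))$ is Lipschitz near $P^*$. So (\ref{round}) gives
\begin{align}
nI(t,W) \ge nC(\Gamma) + \theta\sqrt n - O(1). \label{mean}
\end{align}
Draw the codewords independently and uniformly from the type class of $t$. Say that $x^n$ \emph{passes} if
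\begin{align*}
\frac{W^n(Y^n|x^n)}{q^n(Y^n)} > (n+1)^{|\A|+1}\exp\big(nC(\Gamma) + r\sqrt n\big),
\end{align*}
and decode to the first message whose codeword passes, if there is one.

The type class has $t^n$-probability at least $(n+1)^{-|\A|}$ \cite[Chapter 2]{ck}. A random codeword $\bar X^n$ therefore satisfies $\E[W^n(y^n|\bar X^n)] \le (n+1)^{|\A|}q^n(y^n)$ for every $y^n$. There are at most $\exp(nC(\Gamma) + r\sqrt n)$ unsent codewords, each independent of $Y^n$. By Markov's inequality and the union bound, the probability that any of them passes is at most $1/(n+1)$.

Given the transmitted codeword, its log-likelihood ratio is a sum of $n$ independent terms, and the law of the sum depends only on $t$. Because $t \to P^*$ and $q \to Q^*$, the terms are uniformly bounded for large $n$, and the sum has mean $nI(t,W)$ and variance $nV(\Gamma) + o(n)$. After centering and division by $\sqrt n$, it converges in law to $\sqrt{V(\Gamma)}\,G$. This is the central limit theorem for independent variables if $V(\Gamma) > 0$, and follows from Chebyshev's inequality otherwise. By (\ref{mean}), the transmitted codeword fails to pass with probability at most
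\begin{align*}
\Prob\big(\sqrt{V(\Gamma)}\,G \le r - \theta\big) + o(1),
\end{align*}
and the first term is less than $\epsilon$ by the hypothesis on $r$. Hence, for all large $n$, some realization of the codebook has error probability at most $\epsilon$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information Theory}, 1962, pp.~689--723.

\bibitem{hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~4947--4966, 2009.

\bibitem{ppv10} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{mwmv} A.~Mahmood and A.~B. Wagner, ``Channel coding with mean and variance cost constraints,'' arXiv:2401.16417, 2024.

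\bibitem{mw} A.~Mahmood and A.~B. Wagner, ``Improved channel coding performance through cost variability,'' arXiv:2407.05260, 2024.

\bibitem{kv} V.~Kostina and S.~Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2415--2429, 2015.

\bibitem{ppv11} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp.~4903--4925, 2011.

\bibitem{aw} Y.~Altu\u{g} and A.~B. Wagner, ``Feedback can improve the second-order coding performance in discrete memoryless channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.

\bibitem{ft} S.~L. Fong and V.~Y.~F. Tan, ``A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017; arXiv:1703.05932.

\bibitem{wsa} A.~B. Wagner, N.~V. Shende, and Y.~Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~11, 2020; arXiv:1908.11428.

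\bibitem{mdj} M.~A. Mross, C.~Deppe, and E.~A. Jorswieck, ``The second-order coding rate of identification with noiseless feedback,'' arXiv:2611.41107, 2026.

\bibitem{bolt} E.~Bolthausen, ``Exact convergence rates in some martingale central limit theorems,'' \emph{Ann. Probab.}, vol.~10, no.~3, pp.~672--688, 1982.

\bibitem{wolf} J.~Wolfowitz, \emph{Coding Theorems of Information Theory}, 3rd~ed. Springer, 1978.

\bibitem{sht} Y.~M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, 1987.

\bibitem{sw} T.~Sturma and M.~Wigger, ``Typicality with feedback,'' arXiv:2507.16384, 2025.

\bibitem{sf} Z.~Song and K.~Fang, ``Second-order classical capacity of several classes of quantum channels,'' arXiv:2612.05246, 2026.

\bibitem{ibr} I.~A. Ibragimov, ``A central limit theorem for a class of dependent random variables,'' \emph{Theory Probab. Appl.}, vol.~8, no.~1, pp.~83--89, 1963.

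\bibitem{bo} A.~Belloni and R.~I. Oliveira, ``A high dimensional central limit theorem for martingales, with applications to context tree models,'' arXiv:1809.02741, 2018.

\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
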